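\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\numberwithin{equation}{section}

\title{\textbf{A direct proof of higher differentiability for obstacle problems
with Sobolev coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Caselli, Gentile and Giova on the
solutions $u$ of obstacle problems
\[
\min\left\{\int_\Omega f(x,Dv(x))\,dx\,:\,v\ge\psi\text{ a.e. in }\Omega\right\}
\]
with $p$-growth, $p\ge2$. If $x\mapsto D_\xi f(x,\xi)$ is of class $W^{1,p+2}$
and $\psi$ is a bounded function of class $W^{2,\frac{p+2}{2}}$, then
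$(\mu^2+|Du|^2)^{\frac{p-2}{4}}Du\in W^{1,2}_\loc$. The argument applies to the
weak solution itself, so that neither approximating problems nor earlier
differentiability results are needed. It rests on replacing the integral of
$|Du|^{p+2}$ by a double integral which is finite for every $u\in W^{1,p}$.
\end{abstract}

\section{Introduction}

This note deals with the higher differentiability of local solutions to the
problem
\begin{equation}\label{problem}
\min\left\{\int_\Omega f(x,Dv(x))\,dx\,:\,v\in\mathcal K_\psi(\Omega)\right\}
\end{equation}
in a bounded open set $\Omega\subset\R^n$. Here $\psi$ is a given
\emph{obstacle} and
\[
\mathcal K_\psi(\Omega)=\{v\in W^{1,p}_\loc(\Omega):v\ge\psi\text{ a.e. in }\Omega\}.
\]
With $A=D_\xi f$, a local solution $u\in\mathcal K_\psi(\Omega)$ of
\eqref{problem} satisfies
\begin{equation}\label{VI}
\int_\Omega\langle A(x,Du),D(\varphi-u)\rangle\,dx\ge0
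\qquad\forall\varphi\in\mathcal K_\psi(\Omega)\text{ with }
\operatorname{supp}(\varphi-u)\Subset\Omega .
\end{equation}
Only \eqref{VI} will be used. Thus $A:\Omega\times\R^n\to\R^n$ may be any
Carath\'eodory map such that, for some $p\ge2$, $\mu\in[0,1]$ and $\nu,L,\ell>0$,
\begin{gather}
\langle A(x,\xi)-A(x,\xi'),\xi-\xi'\rangle\ge
\nu|\xi-\xi'|^2(\mu^2+|\xi|^2+|\xi'|^2)^{\frac{p-2}{2}},\tag{A1}\\
|A(x,\xi)-A(x,\xi')|\le L|\xi-\xi'|(\mu^2+|\xi|^2+|\xi'|^2)^{\frac{p-2}{2}},\tag{A2}\\
|A(x,\xi)|\le\ell(\mu^2+|\xi|^2)^{\frac{p-1}{2}}\tag{A3}
\end{gather}
for a.e.\ $x\in\Omega$ and all $\xi,\xi'\in\R^n$.

\medskip

Eleuteri and Passarelli di Napoli \cite{EP} showed that differentiability
passes from $D\psi$ to $Du$ when the dependence of $A$ on $x$ is of class
$W^{1,n}$. For bounded minimizers of unconstrained problems, Giova and
Passarelli di Napoli \cite{GP}, building on \cite{CKP}, replaced the exponent
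$n$ by $p+2$. Caselli, Gentile and Giova \cite{CGG} did the same for
\eqref{VI}, using the local boundedness result of \cite{CEP}. Their hypothesis
is that, for some non-negative $\kappa\in L^{p+2}_\loc(\Omega)$,
\begin{equation}
|A(x,\xi)-A(y,\xi)|\le(\kappa(x)+\kappa(y))|x-y|(\mu^2+|\xi|^2)^{\frac{p-1}{2}}\tag{A4}
\end{equation}
for a.e.\ $x,y\in\Omega$ and all $\xi\in\R^n$. Our purpose is to give a simpler
proof of their result, \cite[Theorem 1.1]{CGG}, which we state with the
dependence of the constants made explicit. Throughout,
\[
q=\frac{p+2}{2},\qquad V_p(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}{4}}\xi .
\]

\begin{thm}\label{thm1}
Assume (A1)--(A4) with $p\ge2$. Let $\psi\in L^\infty_\loc(\Omega)$ and let
$u\in\mathcal K_\psi(\Omega)$ satisfy \eqref{VI}. Then
\[
D\psi\in W^{1,q}_\loc(\Omega)\quad\Longrightarrow\quad V_p(Du)\in W^{1,2}_\loc(\Omega).
\]
Moreover, there is $c=c(n,p,\nu,L,\ell)$ such that, for every ball
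$B_R\Subset\Omega$,
\begin{equation}\label{est}
\int_{B_{R/4}}|DV_p(Du)|^2dx\le c\int_{B_R}\left[\frac{(\mu+|Du|)^p}{R^2}
+M^p\kappa^{p+2}+M^{\frac{p-2}{2}}\left(|D^2\psi|^q+\frac{|D\psi|^q}{R^q}\right)\right]dx,
\end{equation}
where $M=\|\psi\|_{L^\infty(B_R)}+\big(\fint_{B_R}|u|^pdx\big)^{1/p}+\mu R$. In
particular, with $C=c(1+M)^p(1+R)^q$,
\begin{equation}\label{est2}
\int_{B_{R/4}}|DV_p(Du)|^2dx\le\frac{C}{R^{q}}
\int_{B_R}\left[1+|D^2\psi|^q+|D\psi|^q+\kappa^{p+2}+|Du|^p\right]dx .
\end{equation}
\end{thm}

Inequality \eqref{est2} is the estimate of \cite{CGG}. The factor $C$ is
written differently there, and the two forms are compared in Remark \ref{rem}.

The difficulty is that difference quotients produce the term
$\int\kappa^2|Du|^p$. It is controlled by $\int|Du|^{p+2}$, which can be
reabsorbed only if one already knows that it is finite. For this reason the
proof in \cite{CGG} first assumes the conclusion and derives an a priori
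estimate, by an interpolation inequality for $u$ and an iteration over radii.
It then solves regularized obstacle problems, obtains the differentiability of
their solutions from \cite{EP}, and shows that these solutions converge to $u$.
The later variants \cite{GeGiTo,GiGrTo} also combine an a priori estimate with
approximating problems.

We avoid this scheme by means of the following observation. Put $H=\mu+|Du|$.
When $A(x,Du(x))$ is compared with $A(y,Du(y))$, condition (A4) may be applied
at the \emph{smaller} of the two gradients. The role of $H^{p+2}$ is then played
by
\begin{equation}\label{key}
\min\{H(x),H(y)\}^{p+2}\le H(x)^pH(y)^2,
\end{equation}
and the right-hand side is locally integrable in $(x,y)$ simply because
$p\ge2$. So, after averaging over the increment $y-x$, the term to be reabsorbed
is finite from the start. One more test function in \eqref{VI} bounds it by the
averaged difference quotients, and this closes the estimate.

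The other ingredients are known. The test functions of Step 1 below are those
of \cite{EP,CGG}. Averages of difference quotients against a kernel come from
Bourgain, Brezis and Mironescu \cite{BBM}. Step 2 is the Caccioppoli inequality
for bounded supersolutions (see \cite[Chapter 3]{HKM}), with a smoothed version
of the weight $|Du|^2$ that Ladyzhenskaya and Ural'tseva \cite[Chapter 4]{LU}
use to estimate $\int|Du|^{p+2}$. The contribution of this note is to link them
through \eqref{key}.

\section{Notations and preliminary results}

The letter $c$ denotes positive constants depending only on $n,p,\nu,L,\ell$;
a subscript indicates dependence on a further parameter. We write $B_r$ for a
ball of radius $r$, centered at the origin in all the proofs, and $\fint$ for
the integral mean. With $H=\mu+|Du|$ and $a(x)=A(x,Du(x))$, conditions (A3) and
(A1), the latter with $\xi'=0$, and Young's inequality give
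\begin{equation}\label{coerc}
|a|\le\ell H^{p-1},\qquad H^p\le c\langle a,Du\rangle+c\mu^p .
\end{equation}

The next two lemmas are classical, and we prove them only to keep the note
self-contained. The first is a Gagliardo--Nirenberg inequality, needed for the
obstacle alone.

\begin{lemma}\label{GN}
If $\psi\in W^{2,q}(B_1)$ and $|\psi|\le1$, then
\[
\int_{B_{1/2}}|D\psi|^{p+2}dx\le c\int_{B_1}\left(|D^2\psi|^q+|D\psi|^q\right)dx .
\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. For smooth $\psi$,
\[
\int(\chi|D\psi|)^{p+2}dx=-\int\psi\operatorname{div}\left(\chi^{p+2}|D\psi|^pD\psi\right)dx
\le c\int(\chi|D\psi|)^p\left(|D^2\psi|+|D\psi|\right)dx,
\]
and we apply Young's inequality with exponents $\big(\frac{p+2}{p},q\big)$. The
general case follows by mollification and Fatou's lemma.
\end{proof}

The second is De Giorgi's bound (compare \cite[Chapter 7]{Giusti} and \cite{CEP}).

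\begin{lemma}\label{bounded}
Let $u\in\mathcal K_\psi(\Omega)$ satisfy \eqref{VI} and let $B_1\Subset\Omega$.
If $|\psi|\le1$ in $B_1$ and $\fint_{B_1}|u|^pdx\le1$, then $|u|\le\Lambda$
a.e.\ in $B_{1/2}$, with $\Lambda=\Lambda(n,p,\nu,L,\ell)$.
\end{lemma}

\begin{proof}
We have $u\ge\psi\ge-1$. For $\Lambda\ge2$ and $j\ge0$ put
\[
k_j=\Lambda(1-2^{-j-1}),\qquad r_j=\tfrac12(1+2^{-j}),\qquad
Y_j=\Lambda^{-p}\int_{B_{r_j}}(u-k_j)_+^p\,dx .
\]
Let $z=(u-k_{j+1})_+$ and $S=B_{r_j}\cap\{z>0\}$, so that $|S|\le c2^{jp}Y_j$.
Take $\chi\in C_0^\infty(B_{r_j};[0,1])$ with $\chi=1$ on $B_{r_{j+1}}$ and
$|D\chi|\le c2^j$. Since $k_{j+1}\ge\psi$, the function $u-\chi^pz$ is
admissible in \eqref{VI}. By \eqref{coerc} and Young's inequality this gives
$\int|D(\chi z)|^p\le c\int|D\chi|^pz^p+c|S|\le c2^{jp}\Lambda^pY_j$.
The Sobolev--Poincar\'e inequality $\int|\chi z|^p\le c|S|^{p/n}\int|D(\chi z)|^p$
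now yields $Y_{j+1}\le c(2^{jp}Y_j)^{1+p/n}$. As $Y_0\le|B_1|\Lambda^{-p}$, we
can fix $\Lambda$ so that $cY_0^{p/n}\le2^{-n-p}$. By induction
$Y_j\le2^{-j(n+p)}Y_0\to0$, hence $u\le\Lambda$ in $B_{1/2}$.
\end{proof}

\subsection{Difference quotient}

For $h\in\R^n$ let $\tau_hF(x)=F(x+h)-F(x)$. If $B$ is a ball and
$F\in W^{1,s}(B)$, $1\le s<\infty$, integration along segments gives, for every $h$,
\begin{equation}\label{lagrange}
\int_{B\cap(B-h)}|\tau_hF|^sdx\le|h|^s\int_B|DF|^sdx .
\end{equation}
We shall average over $h$ with the Poisson kernel
$P_t(h)=\gamma_n\,t\,(t^2+|h|^2)^{-\frac{n+1}{2}}$, $t>0$, normalized by
$\int P_t=1$. It is even, and
\begin{equation}\label{kernel}
|DP_t(h)|\le\frac{(n+1)P_t(h)}{\max\{t,|h|\}}\quad\text{on }\R^n,\qquad\qquad
\frac1{|B_t|}\le cP_t(h)\quad\text{on }B_t .
\end{equation}
The \emph{averaged difference quotient} of $F:\R^n\to\R^N$ is
\[
\delta_tF(x)=\left(\int_{\R^n}\frac{|\tau_hF(x)|^2}{|h|^2}P_t(h)\,dh\right)^{\frac12}.
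\]

\begin{lemma}\label{poisson}
Let $F\in L^2(\R^n;\R^N)$. Then the smooth functions $P_t*F$ and $g=P_t*|F|^2$
satisfy, almost everywhere,
\[
|D(P_t*F)|\le c\,\delta_tF,\qquad |Dg|\le c\sqrt g\;\delta_tF .
\]
\end{lemma}

\begin{proof}
Let $G$ be $F$ or $|F|^2$. Since $\int DP_t=0$, for every constant $\lambda$ we
have by \eqref{kernel}
\[
|D(P_t*G)(x)|\le c\int_{\R^n}\frac{|G(x+h)-\lambda|}{\max\{t,|h|\}}P_t(h)\,dh .
\]
For $G=F$ take $\lambda=F(x)$ and use the Cauchy--Schwarz inequality. For
$G=|F|^2$ take $\lambda=|\beta|^2$, where $\beta=\fint_{B_t}F(x+h)\,dh$. The
second inequality in \eqref{kernel} gives $|\beta|\le c\sqrt{g(x)}$ and
$|F(x)-\beta|\le ct\,\delta_tF(x)$. Hence
\[
\frac{\big||F(x+h)|^2-|\beta|^2\big|}{\max\{t,|h|\}}
\le\left(|F(x+h)|+c\sqrt{g(x)}\right)\left(\frac{|\tau_hF(x)|}{|h|}+c\,\delta_tF(x)\right),
\]
and the Cauchy--Schwarz inequality applies again.
\end{proof}

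\section{Proof of Theorem \ref{thm1}}

After a normalization, we prove two inequalities between the quantities $E_t$
and $X_t$ defined in \eqref{EX}, one in each direction, and then combine them.

\begin{proof}
Let $x_0$ be the center of $B_R$. If $M=0$, then $u=0$ in $B_R$ and there is
nothing to prove. Otherwise we replace $u,\psi,A,\mu,\kappa$ by
\[
\frac{u(x_0+Rx)}{M},\quad\frac{\psi(x_0+Rx)}{M},\quad
\Big(\frac RM\Big)^{p-1}A\Big(x_0+Rx,\frac MR\xi\Big),\quad
\frac{\mu R}{M},\quad R\kappa(x_0+Rx).
\]
This preserves \eqref{VI} and (A1)--(A4), with the same $\nu,L,\ell$. Now
$\mu\le1$, the hypotheses of Lemmas \ref{GN} and \ref{bounded} hold, and
\eqref{est} becomes
\begin{equation}\label{goal}
\int_{B_{1/4}}|DV_p(Du)|^2dx\le cK,\qquad
K:=\int_{B_1}\left[H^p+\kappa^{p+2}+|D^2\psi|^q+|D\psi|^q\right]dx .
\end{equation}
Put $B=B_{1/2}$ and $w=u-\psi\ge0$. By the two lemmas, and since $q\le p\le p+2$,
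\begin{equation}\label{data}
|u|\le\Lambda\ \text{ in }B,\qquad\int_B\left(|D\psi|^{p+2}+|Dw|^p\right)dx\le cK .
\end{equation}

Fix $\eta\in C_0^\infty(B;[0,1])$ with $\eta=1$ on $B_{1/4}$ and $|D\eta|\le c$.
Products with a cut-off function are extended by zero. For $h\in\R^n$ let
$\zeta(x)=\eta(x)\eta(x+h)$, which has compact support in $U=B\cap(B-h)$. On $U$
we write
\[
W=\max\{H(x),H(x+h)\},\qquad m=\min\{H(x),H(x+h)\},\qquad d=|\tau_hDu(x)| ,
\]
so that $W-m\le d\le2W$. In particular $I(h):=\int_U\zeta^2W^{p-2}d^2\,dx$ is
finite. For $t>0$ we set
\begin{equation}\label{EX}
E_t=\int_{\R^n}\frac{I(h)}{|h|^2}P_t(h)\,dh,\qquad
g_t=P_t*(\eta H)^2,\qquad X_t=\int_B\eta^2H^pg_t\,dx .
\end{equation}
Since $g_t$ is bounded, \emph{$X_t$ is finite}.

\medskip

\noindent{\bf Step 1: The estimate for the difference quotients.}
We claim that, for all $\e,t>0$,
\begin{equation}\label{step1}
E_t\le\e X_t+c_\e K .
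\end{equation}
Fix $h\neq0$ such that (A4) holds for the pair $(x,x+h)$ for a.e.\ $x\in U$;
almost every $h$ has this property. Let $v=\zeta^2\tau_hw$. For $x\in U$, both
$w(x)+v(x)$ and $w(x+h)-v(x)$ are convex combinations of $w(x)$ and $w(x+h)$,
hence non-negative. So $u+v$ and $u-v(\cdot-h)$ are admissible in \eqref{VI}.
Adding the two inequalities we get $\int_U\langle\tau_ha,Dv\rangle\,dx\le0$,
that is,
\begin{equation}\label{tested}
\int_U\zeta^2\langle\tau_ha,\tau_hDu\rangle\,dx\le\int_U\zeta\langle\tau_ha,b\rangle\,dx,
\qquad b:=\zeta\,\tau_hD\psi-2\,\tau_hw\,D\zeta .
\end{equation}
Given $x\in U$, label the points $x$ and $x+h$ as $y$ and $y'$ in such a way
that $H(y)=W$ and $H(y')=m$. For either labelling,
\[
\tau_ha(x)=\big[A(y,Du(x+h))-A(y,Du(x))\big]+\big[A(x+h,Du(y'))-A(x,Du(y'))\big].
\]
We apply (A1) and (A2) to the first bracket. By (A4), the second has modulus at
most $|h|km^{p-1}\le|h|km^{\frac p2}W^{\frac{p-2}{2}}$, where
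$k=\kappa(x)+\kappa(x+h)$. Thus \eqref{tested} gives
\[
I(h)\le c\int_U\left[W^{p-2}\zeta d\,|b|
+|h|\,\zeta km^{\frac p2}\,W^{\frac{p-2}{2}}\big(\zeta d+|b|\big)\right]dx .
\]
Write $e=|\tau_hD\psi|$. By Young's inequality and $|b|\le\zeta e+c|\tau_hw|$,
\[
I(h)\le c\int_U\left[|h|^2\zeta^2k^2m^p+\zeta^2W^{p-2}e^2+W^{p-2}|\tau_hw|^2\right]dx .
\]
In the middle term, too, we can pass from $W$ to $m$. Indeed, since $W\le m+d$
and $d\le2W$, Young's inequality gives, for every $\sigma>0$,
\[
W^{p-2}e^2\le c\,(m^{p-2}+d^{p-2})e^2\le c\,m^{p-2}e^2+\sigma W^{p-2}d^2+c_\sigma e^p .
\]
We fix $\sigma$ so small that the term containing $d$ is reabsorbed in $I(h)$.
Dividing by $|h|^2$ and using Young's inequality with exponents
$\big(\frac{p+2}{2},\frac{p+2}{p}\big)$ and, if $p>2$,
$\big(\frac{p+2}{p-2},\frac{p+2}{4}\big)$ and $\big(\frac{p}{p-2},\frac p2\big)$,
we obtain
\begin{align*}
\frac{I(h)}{|h|^2}
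&\le c\int_U\left[\zeta^2k^2m^p+\zeta^2\left(m^{p-2}+e^{p-2}\right)\frac{e^2}{|h|^2}
+W^{p-2}\frac{|\tau_hw|^2}{|h|^2}\right]dx\\
&\le\e\int_U\zeta^2m^{p+2}dx
+c_\e\int_U\left[k^{p+2}+e^{p+2}+\frac{e^q}{|h|^q}+W^p+\frac{|\tau_hw|^p}{|h|^p}\right]dx .
\end{align*}
The last integral is at most $cK$, by \eqref{lagrange} and \eqref{data}.
Moreover, by \eqref{key},
\[
\zeta^2m^{p+2}\le\eta^2(x)H^p(x)\,(\eta H)^2(x+h).
\]
Integration against $P_t(h)\,dh$ now gives \eqref{step1}.

\medskip

\noindent{\bf Step 2: The reverse estimate.} We claim that, for all $t>0$,
\begin{equation}\label{step2}
X_t\le c\,(E_t+K).
\end{equation}
First, $|\tau_hH|\le d$ and, by the mean value theorem,
$|\tau_hV_p(Du)|^2\le cW^{p-2}d^2$. We use the identity
$\eta\,\tau_h(\eta G)=\zeta\,\tau_hG+\eta G\,\tau_h\eta$ with $G=H$ and with
$G=V_p(Du)$. Since $|\tau_h\eta|\le c|h|$ and $|V_p(Du)|^2\le H^p$, it gives
\begin{equation}\label{delta}
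\int_B\eta^2\left[H^{p-2}\,|\delta_t(\eta H)|^2+|\delta_t(\eta V_p(Du))|^2\right]dx
\le c\,(E_t+K).
\end{equation}
Next, $\varphi=u+(\Lambda-u)\eta^2g_t$ is admissible in \eqref{VI}, because
$\eta^2g_t\in C_0^\infty(B)$ and $\varphi\ge u$. Therefore
\[
\int_B\eta^2g_t\langle a,Du\rangle\,dx\le\int_B(\Lambda-u)\langle a,D(\eta^2g_t)\rangle\,dx .
\]
By Lemma \ref{poisson},
$|D(\eta^2g_t)|\le c\,\eta\sqrt{g_t}\,\big(\sqrt{g_t}+\eta\,\delta_t(\eta H)\big)$.
Using \eqref{coerc}, $|u|\le\Lambda$ and $\mu^p\le H^{p-2}$, we find
\begin{align*}
X_t&\le c\int_BH^{p-1}\eta\sqrt{g_t}\,\big(\sqrt{g_t}+\eta\,\delta_t(\eta H)\big)\,dx
+c\mu^p\int_Bg_t\,dx\\
&\le\frac12X_t+c\int_BH^{p-2}g_t\,dx+c\int_B\eta^2H^{p-2}|\delta_t(\eta H)|^2dx .
\end{align*}
Since $\|g_t\|_{L^{p/2}}\le\|\eta H\|_{L^p}^2$, H\"older's inequality gives
$\int_BH^{p-2}g_t\,dx\le K$. The last integral is estimated by \eqref{delta},
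and \eqref{step2} follows.

\medskip

\noindent{\bf Step 3: The conclusion.}
As $X_t$ is finite, \eqref{step1} and \eqref{step2}, with $\e$ small, give
$X_t+E_t\le cK$ for every $t>0$. Let $F=\eta V_p(Du)\in L^2(\R^n;\R^n)$. By
Lemma \ref{poisson} and \eqref{delta},
\[
\int_{B_{1/4}}|D(P_t*F)|^2dx\le c\int_B\eta^2|\delta_tF|^2dx\le cK .
\]
Since $P_t*F\to F$ in $L^2$ as $t\to0$, and $F=V_p(Du)$ in $B_{1/4}$, it follows
that $V_p(Du)\in W^{1,2}(B_{1/4})$ and that \eqref{goal} holds. This proves
\eqref{est}. Finally, \eqref{est} implies \eqref{est2}, because $\mu\le1$ and
each of $1$, $R^{-2}$, $R^{-q}$ is at most $(1+R)^qR^{-q}$.
\end{proof}

\begin{remark}\label{rem}
In \cite{CGG} the factor $C$ of \eqref{est2} is written as $c'\Sigma$, where
$\Sigma=\|\psi\|_{L^\infty}^2+\|u\|_{L^{p^*}(B_R)}^2$ and the dependence of $c'$
is not specified in the statement. In the proof given there, $R<1$, and $c'$
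depends on $\|u\|_{L^\infty(B_R)}$ through the choice of a small parameter.
Theorem \ref{thm1} gives this form as well. Indeed, $\Sigma>0$ unless $u=0$ in
$B_R$, and for $R\le1$ we may take
\[
c'=c\,\Sigma^{-1}\left(1+\|\psi\|_{L^\infty(B_R)}+\|u\|_{L^\infty(B_R)}\right)^p .
\]
The constant $c'$ must be allowed to depend on the size of $u$ and $\psi$, and
it cannot stay bounded as $\Sigma\to0$. To see this, let $n\ge3$, $p=2$,
$A(x,\xi)=\xi$, $\kappa=0$, $\Omega=B_1$, $R=\frac12$ and
\[
u=\psi=-\sqrt{s(s^2+x_1^2)},\qquad 0<s<1 .
\]
This function is smooth and concave, so it satisfies \eqref{VI}, and
$|D^2u|^2=s^5(s^2+x_1^2)^{-3}$. As $s\to0$, the left-hand side of \eqref{est2}
has a positive limit and the integral on the right stays bounded, whereas
$\Sigma=O(s)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, {\em Another look at Sobolev
spaces.} In: Optimal Control and Partial Differential Equations, IOS Press,
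2001, 439--455.

\bibitem{CKP} M. Carozza, J. Kristensen, A. Passarelli di Napoli, {\em Higher
differentiability of minimizers of convex variational integrals.} Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire 28 (2011), no. 3, 395--411.

\bibitem{CEP} M. Caselli, M. Eleuteri, A. Passarelli di Napoli, {\em Regularity
results for a class of obstacle problems with $p,q$-growth conditions.}
arXiv:1907.08527.

\bibitem{CGG} M. Caselli, A. Gentile, R. Giova, {\em Regularity results for
solutions to obstacle problems with Sobolev coefficients.} arXiv:1910.04506.

\bibitem{EP} M. Eleuteri, A. Passarelli di Napoli, {\em Higher differentiability
for solutions to a class of obstacle problems.} Calc. Var. Partial Differential
Equations 57 (2018), no. 5, 115.

\bibitem{GeGiTo} A. Gentile, R. Giova, A. Torricelli, {\em Regularity results for
bounded solutions to obstacle problems with non-standard growth conditions.}
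arXiv:2110.09586.

\bibitem{GiGrTo} R. Giova, A. G. Grimaldi, A. Torricelli, {\em Gradient regularity
for a class of elliptic obstacle problems.} arXiv:2408.09510.

\bibitem{GP} R. Giova, A. Passarelli di Napoli, {\em Regularity results for a
priori bounded minimizers of non-autonomous functionals with discontinuous
coefficients.} Adv. Calc. Var. 12 (2019), no. 1, 85--110.

\bibitem{Giusti} E. Giusti, {\em Direct methods in the calculus of variations.}
World Scientific, 2003.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, {\em Nonlinear potential
theory of degenerate elliptic equations.} Oxford University Press, 1993.

\bibitem{LU} O. A. Ladyzhenskaya, N. N. Ural'tseva, {\em Linear and quasilinear
elliptic equations.} Academic Press, 1968.

\end{thebibliography}
\end{document}
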